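\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\crs}{cr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Halving hyperplanes via Steenrod coproducts]{Halving hyperplanes and crossing numbers \\ via Steenrod coproducts}
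\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C35, 52C10, 57Q35, 55S10}

\begin{document}

\begin{abstract}
We determine asymptotically, in every fixed dimension $d$, the least number of halving hyperplanes of $n$ points in general position in $\R^d$: up to a factor $1+O(1/n)$, the moment curve is optimal.
We also show that the higher-dimensional Harary--Hill number gives asymptotically the crossing number in $\R^{2m}$ of the $m$-skeleton of the simplex with $n$ vertices, when $n-2m$ is fixed and $m$ grows.
Both results follow from one inequality for cubical chains satisfying the homotopy formula of the cup-$i$ coproducts, for which Steenrod's own coproducts are asymptotically extremal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given $n$ points in general position in $\R^d$ with $n-d$ even, a halving hyperplane is a hyperplane through $d$ of the points which splits the others equally.
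The question of how few of these there can be is the extreme case of the generalised upper bound conjecture of J.~Eckhoff, J.~Linhart, and E.~Welzl \cite{Eck93,Lin94,Wel01}.
This predicts that, among simple arrangements of $n$ hemispheres in $S^d$, the cyclic arrangement has the most vertices of level at most $l$, for every $l \leq (n-d-2)/2$.
In particular, points on the moment curve should have the fewest halving hyperplanes.
The conjecture is known for $l = 0$ \cite{McM70}, for $d \leq 2$ \cite{Pec85,AG86}, for point sets in $\R^3$ \cite{Wel01}, and for $n = d+4$ \cite{SW25}.
U.~Wagner proved it in general up to a factor of~$4$ \cite{Wag06}, but close to the middle level his bound exceeds the total number of vertices.
For general $d$, the only lower bound on halving hyperplanes that we know of is the double-counting bound $\frac{1}{d}\binom{n}{d-1}$, which misses the conjectured value by a factor of order~$\sqrt{d}$.

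A topological form of the question concerns crossing numbers.
Let $\crs(n,m)$ be the least number of pairs of vertex-disjoint $m$-faces with intersecting images, over all continuous maps to $\R^{2m}$ from the $m$-skeleton of the simplex with $n$ vertices.
A.~Hubard, C.~S.~Ndiaye, and O.~Sol\'e-Pi, who propose a Harary--Hill conjecture in higher dimensions, show in \cite{HNS26} that
\begin{equation}\label{eq:hns}
\frac{1}{2m+3}\binom{n}{2m+2} \leq \crs(n,m) \leq H(n,m) := \binom{\floor{n/2}}{m+1}\binom{\floor{(n-1)/2}}{m+1}
\end{equation}
for $n \geq 2m+3$, and that the generalised upper bound conjecture would make $H(n,m)$ optimal among geodesic drawings on the sphere.
The equality $\crs(n,1) = H(n,1)$ was established recently, by OpenAI for the ordinary crossing number \cite{OAI26} and by M.~Schaefer and D.~\v{S}tefankovi\v{c} in the form stated here \cite{SS26}.
For $m \geq 2$ we know of no lower bound better than that of \eqref{eq:hns}.

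In this paper, we find the asymptotically sharp lower bound for both problems.
We write
\[ \kappa(n,d) := \frac{(n/2)^{d-1}}{\floor{d/2}!\,\floor{(d-1)/2}!} \ . \]

\begin{theorem*}[Theorems~\ref{thm:levels}, \ref{thm:halving}, and \ref{thm:crossing}]
Fix $d \geq 1$.
\begin{enumerate}
\item For $n - d$ even, the least number of halving hyperplanes of $n$ points in general position in $\R^d$ is $(1 + O(1/n))\,\kappa(n,d)$.
\item In any simple arrangement of $n$ hemispheres in $S^d$, the $w$ central levels contain at least $1 - O(w/n)$ times as many vertices as they do in the cyclic arrangement.
\item For $n = 2m+2+d$, we have $\crs(n,m) = (1 - O(1/n))\,H(n,m)$.
\end{enumerate}
\end{theorem*}

For large $m$ and all $n \geq 3m$, we also improve the lower bound in \eqref{eq:hns} by a factor of order $\sqrt{\log m}$ (Theorem~\ref{thm:dense}).
These results are asymptotic, and they fall short of the exact conjectures.
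In particular, we do not prove that $\crs(n,m) = H(n,m)$, nor do we find the leading term of $\crs(n,m)$ for fixed $m \geq 2$.

Our starting point is the work of G.~Laplante-Anfossi and N.~J.~Williams \cite{LW23}.
They identify the terms of a cup-$i$ coproduct with faces of a cube.
Steenrod's coproducts \cite{Ste47} then become tilings of cyclic zonotopes, and the homotopy formula becomes a statement about the boundary of a tiling.
Arrangements and drawings also give cubical chains satisfying this formula (Proposition~\ref{prop:odd}), with halving hyperplanes and crossings appearing among the terms whose two tensor factors have equal degree.
We prove that no such chain has significantly fewer of these terms than Steenrod's (Theorem~\ref{thm:main}).

To do so, we weight each face by the volume of the corresponding tile, and attach to the chain a space of polynomials whose dimension is a lower bound for the number of terms.
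A quadratic form which is the same for all chains shows that this space nearly contains a certain fixed subspace.
Moving one generator of the zonotope shows that it is nearly invariant under multiplication by certain rational functions.
The translates of the fixed subspace by these functions are independent, and together they have the required dimension.

Several ingredients come from earlier work.
Bounding crossings by the dimension of a space of polynomials, with Vandermonde weights, is the method of \cite{OAI26}.
Working over $\F(t_1, \dots, t_n)$ follows \cite{SS26}, and the case $k=1$ of our Proposition~\ref{prop:quadratic} is essentially one of their lemmas.
Using independence over the subfield of squares is the anisotropy method of S.~A.~Papadakis and V.~Petrotou \cite{PP20}, which was carried out on the moment curve in \cite{AHKKS25}.
The arguments of \cite{OAI26,SS26} rest on the local structure of a graph drawing at a vertex.
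Here that step is replaced by Propositions~\ref{prop:exchange} and~\ref{prop:dimension}, which we believe to be new.

\subsection*{Outline}

Section~\ref{sect:back} recalls the cubical description of coproducts and produces the relevant chains from odd maps.
The main inequality is stated and proved in Section~\ref{sect:main}.
Section~\ref{sect:imp} applies it, first to arrangements and then to crossing numbers.
One Vandermonde identity is postponed to Appendix~\ref{sect:appendix}.

\section{Background}\label{sect:back}

In this section, we introduce the chains to be studied and collect their formal properties.
All chains have coefficients in $\F$, so we identify a chain with its set of faces.

\subsection{Coproducts as chains in the cube}

Let $E$ be a totally ordered set with $n$ elements, usually $[n] := \{1, \dots, n\}$.
A \defn{face} of the cube $[0,1]^E$ is an ordered partition $v = (A,L,B)$ of $E$, whose parts record the coordinates which are equal to $1$, free, and equal to $0$.
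Its \defn{dimension} is $|L|$ and its \defn{level} is $|A|$.
We write $H_a$ for the set of faces of level $a$ in a chain $H$.
The boundary map and the \defn{antipodal map} are
\[ \partial v := \sum_{y \in L} \bigl( (A \cup y, L \setminus y, B) + (A, L \setminus y, B \cup y) \bigr) \ , \qquad Tv := (B,L,A) \ . \]
Since the cube is contractible, cycles and cocycles of positive dimension are boundaries and coboundaries, and $0$-cocycles are constant.

In \cite[Sec.~3]{LW23}, the face $(A,L,B)$ stands for the term $(L \cup A) \otimes (L \cup B)$ of a coproduct on the simplex with vertex set $E$.
The map $T$ swaps the two factors, and the homotopy formula for the cup-$i$ coproducts takes the following shape.

\begin{definition}\label{def:system}
Let $0 \leq d < n$.
A \defn{Steenrod system} is a sequence $(D_0, \dots, D_d)$, with $D_i$ an $i$-chain, such that $D_0$ has an odd number of vertices and
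\[ \partial D_i = (1+T) D_{i-1} \qquad \text{for } 1 \leq i \leq d \ . \]
We then call $Z := (1+T)D_d$ a \defn{Steenrod $d$-cycle}.
\end{definition}

\begin{example}\label{ex:alternating}
A face determines a word in the letters $A$ and $B$, by reading $E \setminus L$ in increasing order.
Let $D_i$ be the sum of the $i$-faces whose word is alternating and ends in $B$.
The coefficient of a face in $\partial D_i$ counts the ways of deleting one letter from its word to obtain such a word.
There is exactly one way if the word is alternating.
Otherwise, we must delete one of two equal adjacent letters, and so there are zero or two ways.
Hence $(D_0, \dots, D_d)$ is a Steenrod system, which we call the \defn{alternating system}.
This is the parity count of K.~Fan \cite{Fan52}.
\end{example}

\begin{example}\label{ex:cyclic}
Take $E = [n]$ and reflect the alternating system in the coordinates $e$ with $n - e$ odd.
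We obtain the Steenrod system in which $e \notin L$ lies in $A$ precisely when an odd number of elements of $L$ exceed $e$.
For $i \geq 1$, its $i$-chain is the lower cubillage of the $i$-dimensional cyclic zonotope, which gives Steenrod's cup-$(i-1)$ coproduct, up to swapping the factors \cite[Sec.~3.1]{LW23}.
We denote the resulting $d$-cycle by~$Z^{\mathrm{cyc}}$.

Let $d \geq 1$, $N := n-d$, $p := \floor{d/2}$, and $q := \floor{(d-1)/2}$.
The set $L$ cuts $E \setminus L$ into $d+1$ possibly empty intervals, of which $q+1$ belong to $A$ and $p+1$ to $B$.
Counting the possible lengths, and adding the antipodal faces, we get
\begin{equation}\label{eq:cyclic}
|Z^{\mathrm{cyc}}_a| = \binom{a+q}{q}\binom{N-a+p}{p} + \binom{a+p}{p}\binom{N-a+q}{q} \ .
\end{equation}
\end{example}

We will use two operations associated with an element $x \in E$.
The \defn{projection} $\delta_x$ removes $x$ from the faces with $x \notin L$ and sends the other faces to zero.
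The \defn{slice} $\rho_x$ removes $x$ from the faces with $x \in L$ and sends the other faces to zero.
Both commute with $\partial$ and $T$.

\begin{lemma}\label{lem:minors}
Let $Z$ be a Steenrod $d$-cycle on $E$.
If $d < n-1$, then $\delta_x Z$ is a Steenrod $d$-cycle on $E \setminus x$.
If $d \geq 1$, then $\rho_x Z$ is a Steenrod $(d-1)$-cycle on $E \setminus x$.
\end{lemma}
\begin{proof}
We use the systems $(\delta_x D_0, \dots, \delta_x D_d)$ and $(\rho_x D_1, \dots, \rho_x D_d)$.
The only point to check is that $|\rho_x D_1|$ is odd.
It has the parity of the number of vertices with $x \in A$ in $\partial D_1 = (1+T)D_0$, which is the parity of $|D_0|$.
\end{proof}

The next lemma is standard.
It is the cubical counterpart of the fact that different coproducts define the same Steenrod squares \cite[Sec.~4.4]{LW23}.

\begin{lemma}\label{lem:invariance}
Let $\omega$ be a $T$-invariant $d$-cocycle with values in an $\F$-vector space, where $d < n$.
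Then $\omega(H)$ is the same for all $d$-chains $H$ such that $(1+T)H$ is a Steenrod cycle.
\end{lemma}
\begin{proof}
If $(1+T)H = (1+T)D_d$, then $H + D_d$ is a union of antipodal pairs, and so $\omega(H) = \omega(D_d)$.
We show by induction on $d$ that $\omega(D_d)$ does not depend on the system.
For $d = 0$, the cocycle is constant and $|D_0|$ is odd.
For $d \geq 1$, write $\omega = \eta \circ \partial$ and put $\omega' := \eta \circ (1+T)$.
This is a $T$-invariant cocycle, since $\omega' \circ \partial = \omega \circ (1+T) = 0$, and we have $\omega(D_d) = \omega'(D_{d-1})$.
\end{proof}

\subsection{Steenrod cycles from odd maps}

Let $\Sigma := \{y \in \R^E \mid \|y\|_1 = 1\}$ be the boundary of the cross-polytope.
A face $v = (A,L,B)$ of the cube with $|L| < n$ is dual to the simplex
\[ v^* := \{ y \in \Sigma \mid y_e \leq 0 \text{ for } e \in A, \ y_e = 0 \text{ for } e \in L, \ y_e \geq 0 \text{ for } e \in B \} \ , \]
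which has dimension $n - |L| - 1$.

\begin{proposition}\label{prop:odd}
Let $F \colon \Sigma \to \R^{n-d-1}$ be a continuous odd map.
Then there is a Steenrod $d$-cycle $Z$ such that $F$ has a zero on $v^*$ for every $v \in Z$.
\end{proposition}
\begin{proof}
By compactness, we may replace $F$ by any sufficiently close odd map.
We therefore assume that its components $F_1, \dots, F_{n-d-1}$ are linear on the simplices of an antipodally symmetric subdivision of $\Sigma$, with generic values at the vertices.
We choose further generic odd functions $F_{n-d}, \dots, F_n$ of the same kind.
Let $D_i$ consist of the $i$-faces $v$ for which $v^*$ contains an odd number of points with
\[ F_1 = \dots = F_{n-i-1} = 0 \ , \qquad F_{n-i} > 0 \ . \]
The parity of $|D_0|$ is that of the degree of the odd map $(F_1, \dots, F_n) \colon \Sigma \to \R^n \setminus 0$, which is odd by Borsuk's theorem \cite[Prop.~2B.6]{Hat02}.

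Now let $v$ be an $(i-1)$-face.
The subset of $v^*$ on which $F_1 = \dots = F_{n-i-1} = 0$ and $F_{n-i} \geq 0$ is a compact $1$-manifold.
Its endpoints on the boundary of $v^*$ are counted, modulo~$2$, by the coefficient of $v$ in $\partial D_i$.
Its other endpoints satisfy $F_{n-i} = 0$, and are counted by the coefficient of $v$ in $D_{i-1}$ or in $TD_{i-1}$, according to the sign of $F_{n-i+1}$.
Hence $\partial D_i = (1+T)D_{i-1}$.
In the same way, the coefficient of a $d$-face $v$ in $Z := (1+T)D_d$ is the parity of the number of zeros of $F$ on $v^*$.
\end{proof}

\section{Subspaces from Steenrod cycles}\label{sect:main}

In this section, we bound from below the number of faces of a Steenrod cycle which lie near the middle level.
Put $N := n - d$, so that the level of a $d$-face lies between $0$ and $N$.
For an integer $0 \leq l \leq N/2$, we write
\[ M_l(Z) := \sum_{a = l}^{N-l} |Z_a| \]
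for the number of faces in the $w := N - 2l + 1$ \defn{central levels}.
For these levels, both $a$ and $N - a$ are $n/2 + O_d(w)$, and so \eqref{eq:cyclic} gives
\begin{equation}\label{eq:cyclic_window}
M_l(Z^{\mathrm{cyc}}) = \bigl(1 + O_d(w/n)\bigr)\, 2w\,\kappa(n,d) \ .
\end{equation}

\begin{theorem}\label{thm:main}
For every $d \geq 1$ there is a constant $C_d$ such that every Steenrod $d$-cycle $Z$ on $n$ elements satisfies
\[ M_l(Z) \geq (1 - C_d\, w/n)\, 2w\,\kappa(n,d) \ . \]
More precisely, if $d = 2j+1$ and $k := \floor{N/2} \geq 1$, then
\begin{equation}\label{eq:explicit}
M_l(Z) \geq \frac{2w \binom{2j}{j}\binom{k+2j}{k}}{1 + 6\binom{2j}{j}\,dw/n} \ .
\end{equation}
\end{theorem}

Until the end of the proof of \eqref{eq:explicit}, we assume that $d = 2j+1$ and $k \geq 1$.

\subsection{Volume cocycles}

We work over the field $K := \F(t_1, \dots, t_n)$ of rational functions.
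For $L \subseteq [n]$, we put
\[ V(L) := \prod_{e < e' \text{ in } L} (t_e + t_{e'}) \ . \]
For $|L| = d$, this is the reduction modulo $2$ of the Vandermonde determinant which gives the volume of a tile with generating vectors $L$ in the $d$-dimensional cyclic zonotope.
Given a polynomial $\phi$ in one variable, we abbreviate $\phi_A := \prod_{e \in A} \phi(t_e)$.

\begin{lemma}\label{lem:closed}
Let $\phi$ and $\chi$ be polynomials of degree at most $d-1$ over a commutative $K$-algebra, and fix a level $a$.
The cochain which takes the value $V(L)\,\phi_A\,\chi_B$ on the $d$-faces of level $a$, and zero on the other $d$-faces, is a cocycle.
In particular, it vanishes on all $d$-cycles.
This remains true if the $t_e$ are replaced by arbitrary elements of $K$.
\end{lemma}
\begin{proof}
Let $(A,L,B)$ be a $(d+1)$-face.
Its facets $(A \cup y, L \setminus y, B)$ all have the same level, so they contribute either zero or
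\[ \phi_A\,\chi_B \sum_{y \in L} V(L \setminus y)\,\phi(t_y) \ . \]
The sum is the determinant with rows $(1, t_y, \dots, t_y^{d-1}, \phi(t_y))$ for $y \in L$, which vanishes because $\deg \phi \leq d-1$.
The same argument applies to the remaining facets, with $\chi$ in place of $\phi$.
\end{proof}

Let $S := K[f_0, \dots, f_j, g_0, \dots, g_j]$ be a polynomial ring, with linear dual $S^*$, and consider the generic polynomials
\[ f(X) := f_0 + f_1 X + \dots + f_j X^j \ , \qquad g(X) := g_0 + g_1 X + \dots + g_j X^j \ . \]
For each $z \in K$, the values $f(z)$ and $g(z)$ are non-zero linear forms in $S$.
To a face $v = (A,L,B)$ we attach
\[ V(v) := V(L) \in K \ , \qquad \pi(v) := f_A\,g_B \in S \ . \]
We have $\pi(Tv) = \sigma\pi(v)$, where $\sigma$ is the $K$-automorphism of $S$ exchanging $f$ and $g$.
As $2j = d-1$, we may apply Lemma~\ref{lem:closed} over $S \otimes_K S$, with $(\phi, \chi)$ equal to $(f \otimes f, g \otimes g)$ or to $(f \otimes g, g \otimes f)$.
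We find that
\begin{equation}\label{eq:cocycles}
v \mapsto V(v)\,\pi(v) \otimes \pi(v) \qquad \text{and} \qquad v \mapsto V(v)\,\pi(v) \otimes \pi(Tv)
\end{equation}
are cocycles, when restricted to any one level.

\begin{construction}\label{const}
Let $Z$ be a Steenrod $d$-cycle on $[n]$ and let $x \in [n]$.
Let $Z^-$ and $Z^+$ be the chains on $[n] \setminus x$ obtained by removing $x$ from the faces of $Z$ with $x \in A$ and with $x \in B$ respectively, and let $Z^0$ consist of the faces of $Z$ with $x \in L$.
Thus $Z^- = TZ^+$ and $Z^- + Z^+ = \delta_x Z$.
We define subspaces of $S$ by
\[ \cU_a := \Bigl\{ \sum_{v \in Z^+_a} V(v)\,\psi(\pi(v))\,\pi(v) \Bigm| \psi \in S^* \Bigr\} \ , \qquad \cB_a := \operatorname{span}\{ \pi(v) \mid v \in Z^0_a \} \ , \]
and we put $b_a := |Z^0_a|$, so that $\dim \cB_a \leq b_a$.
\end{construction}

Since $Z^- + Z^+$ is a cycle, the first cocycle in \eqref{eq:cocycles} has the same value on $Z^-$ as on $Z^+$.
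Hence $Z^+_a$ may be replaced by $Z^-_a$ in the definition of $\cU_a$.
A face of $Z_a$ with $x \notin L$ corresponds to a face of either $Z^-_{a-1}$ or $Z^+_a$, and therefore
\begin{equation}\label{eq:count}
|Z_a| \geq \dim \cU_{a-1} + \dim \cU_a \ .
\end{equation}
Our task is to show that the spaces $\cU_a$ are large when $a$ is near $k$.

\subsection{The exchange relation}

The spaces $\cU_a$ and $\cB_a$ are defined without reference to $t_x$.
Varying this parameter gives a whole family of relations between them.

\begin{proposition}\label{prop:exchange}
For every level $a$ and every $z \in K$, we have
\[ f(z)\,\cU_{a-1} + \cB_a = g(z)\,\cU_a + \cB_a \ . \]
In particular, $|\dim \cU_a - \dim \cU_{a-1}| \leq b_a$.
\end{proposition}
\begin{proof}
We evaluate the first cocycle in \eqref{eq:cocycles} on $Z_a$, with $t_x$ replaced by $z$, and apply $\mathrm{id} \otimes \psi$ for $\psi \in S^*$.
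The substitution does not change $V(v)$ when $x \notin L$, and it does not change $\pi(v)$ when $x \in L$.
Since the total is zero, we obtain that
\[ f(z) \sum_{v \in Z^-_{a-1}} V(v)\,\psi\bigl(f(z)\pi(v)\bigr)\,\pi(v) + g(z) \sum_{v \in Z^+_a} V(v)\,\psi\bigl(g(z)\pi(v)\bigr)\,\pi(v) \]
lies in $\cB_a$.
Multiplication by $f(z)$ is injective, so every element of $S^*$ has the form $\psi(f(z)\,\cdot\,)$, and likewise for $g(z)$.
As $\psi$ varies, the first sum thus runs through all of $\cU_{a-1}$ and the second through all of $\cU_a$.
This gives both inclusions.
\end{proof}

\subsection{The quadratic invariant}

We next find some explicit polynomials which nearly lie in $\cU_k$.
Put $h := fg$, so that $h_C = \prod_{e \in C} f(t_e)g(t_e)$.

\begin{proposition}\label{prop:quadratic}
Let $E \subseteq [n]$ have $2k + d$ elements, and let $H$ be a $d$-chain on $E$ such that $(1+T)H$ is a Steenrod cycle.
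If $P \in S^*$ satisfies
\[ Q(P) := \sum_{v \in H_k} V(v)\,P(\pi(v))\,P(\pi(Tv)) = 0 \ , \]
then $P(h_C) = 0$ for all $C \in \binom{E}{k}$.
\end{proposition}
\begin{proof}
Put $\lambda_e := \prod_{e' \in E \setminus e} (t_e + t_{e'})^{-1}$, and write $\lambda_C$ and $t_C$ for the products of $\lambda_e$ and of $t_e$ over $e \in C$.
We claim that every $P \in S^*$ satisfies
\begin{equation}\label{eq:quadratic}
Q(P) = V(E) \sum_{C \in \binom{E}{k}} t_C \bigl( V(C)^2\,\lambda_C\,P(h_C) \bigr)^2 \ .
\end{equation}
This implies the result, because the squarefree monomials $t_C$ are linearly independent over the subfield of squares in $K$.

The map $T$ preserves level $k$, since $|A| + |B| = 2k$.
Hence, for $P, P' \in S^*$, we have
\[ Q(P+P') + Q(P) + Q(P') = \sum_{v \in ((1+T)H)_k} V(v)\,P(\pi(v))\,P'(\pi(Tv)) \ , \]
which is zero by \eqref{eq:cocycles}.
Thus both sides of \eqref{eq:quadratic} are additive in $P$, and both are multiplied by $c^2$ when $P$ is multiplied by $c \in K$.
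They depend only on the restriction of $P$ to the forms of degree $2k$, whose dual is spanned by evaluations, as $K$ is infinite.
So it suffices to treat the case where $P$ is evaluation at a pair of polynomials $f, g \in K[X]$ of degree at most $j$.

In this case, $Q(P)$ is the value on $H$ of the $T$-invariant cocycle given by $V(L)\,h_{A \cup B}$ on level $k$.
By Lemma~\ref{lem:invariance}, we may take $H$ to be the $d$-chain of the alternating system.
This has exactly one face for each $L \in \binom{E}{d}$, and all of its faces have level $k$.
Therefore
\[ Q(P) = \sum_{G \in \binom{E}{2k}} V(E \setminus G)\,h_G \ , \]
and \eqref{eq:quadratic} is now Lemma~\ref{lem:vandermonde}.
\end{proof}

\begin{lemma}\label{lem:seed}
There is a non-zero $\ell \in S$ such that $h_C \in \ell\,\cU_k + \cB_k$ for all $C \in \binom{[n] \setminus x}{k}$.
\end{lemma}
\begin{proof}
Suppose first that $N = 2k+1$, and take $\ell = 1$.
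By Lemma~\ref{lem:minors}, the chain $H = Z^+$ on $E = [n] \setminus x$ satisfies the hypothesis of Proposition~\ref{prop:quadratic}.
For $P \in S^*$ and $\psi := P \circ \sigma$, we have
\[ Q(P) = P\Bigl( \sum_{v \in Z^+_k} V(v)\,\psi(\pi(v))\,\pi(v) \Bigr) \ . \]
Hence every $P$ which vanishes on $\cU_k$ also vanishes on $h_C$, and so $h_C \in \cU_k$.

Suppose now that $N = 2k$, and take $\ell = g(t_x)$ and $E = [n]$.
Let $H$ consist of the faces of $Z$ with $x \in B$, together with one face from each antipodal pair in $Z^0$, so that $(1+T)H = Z$.
Let $P$ vanish on $\ell\,\cU_k + \cB_k$.
Then the faces in $Z^0$ contribute nothing to $Q(P)$.
With $\psi := P(f(t_x)\,\sigma(\,\cdot\,))$, the other faces contribute
\[ P\Bigl( g(t_x) \sum_{v \in Z^+_k} V(v)\,\psi(\pi(v))\,\pi(v) \Bigr) = 0 \ . \]
Again $P(h_C) = 0$, and the result follows.
\end{proof}

\begin{example}
Let $d = 3$, so that $f$ and $g$ are linear.
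The forms of degree $k$ in both $f$ and $g$ can be identified with square matrices of size $k+1$, with $\sigma$ acting by transposition.
The $h_C$ span only the symmetric matrices, so Lemma~\ref{lem:seed} accounts for about half of the dimension that we need.
For general $j$ and large $k$, the fraction is about $1/\binom{2j}{j}$.
This reflects the number of ways of factorising $h$ into two polynomials of degree $j$.
\end{example}

\subsection{The lower bound}

We recover the missing factor $R := \binom{2j}{j}$ from the exchange relation.
Given $z_1, \dots, z_{2j} \in K$ and $J \in \binom{[2j]}{j}$, put
\[ \mu_J := \prod_{i \in J} f(z_i) \prod_{i \notin J} g(z_i) \in S \ . \]
We fix a set $E_0 \subseteq [n] \setminus x$ with $k + 2j$ elements.

\begin{lemma}\label{lem:independent}
One can choose $z_1, \dots, z_{2j} \in K$ so that the $R\binom{k+2j}{k}$ polynomials $\mu_J h_C$, for $J \in \binom{[2j]}{j}$ and $C \in \binom{E_0}{k}$, are linearly independent.
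\end{lemma}
\begin{proof}
Given $C' \in \binom{E_0}{k}$, write $E_0 \setminus C' = \{e_1 < \dots < e_{2j}\}$.
For $J' \in \binom{[2j]}{j}$, consider evaluation at
\[ f = \prod_{i \notin J'} (X + t_{e_i}) \ , \qquad g = \prod_{i \in J'} (X + t_{e_i}) \ . \]
Here $h_C$ is non-zero if and only if $C = C'$.
So the square matrix of values of the $\mu_J h_C$ at all these points is block diagonal, with one block of size $R$ for each $C'$.
The determinant of such a block is a polynomial in $z_1, \dots, z_{2j}$.
This polynomial is not zero, since for $z_i = t_{e_i}$ the value of $\mu_J$ is non-zero if and only if $J = J'$.
As $K$ is infinite, some choice of the $z_i$ makes all the blocks invertible.
\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\dim \cU_k \geq R\binom{k+2j}{k} - (3R-2)\,b_k$.
\end{proposition}
\begin{proof}
For $z, z' \in K$, two applications of Proposition~\ref{prop:exchange} with $a = k$ give
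\begin{align*}
g(z)f(z')\,\cU_k &\subseteq f(z)f(z')\,\cU_{k-1} + f(z')\,\cB_k \\
&\subseteq f(z)g(z')\,\cU_k + f(z)\,\cB_k + f(z')\,\cB_k \ .
\end{align*}
Choose the $z_i$ as in Lemma~\ref{lem:independent}.
If $J$ and $J'$ differ by exchanging one element, then multiplying the inclusion above by the common factors of $\mu_J$ and $\mu_{J'}$ shows that $\mu_{J'}\,\cU_k$ lies in the sum of $\mu_J\,\cU_k$ and a space of dimension at most $2b_k$.
We can list the $R$ sets $J$ so that each one after the first differs from an earlier one by such an exchange.
Hence
\[ \dim \sum_J \mu_J\,\cU_k \leq \dim \cU_k + 2(R-1)\,b_k \ . \]
By Lemma~\ref{lem:seed}, all the polynomials $\mu_J h_C$ of Lemma~\ref{lem:independent} lie in
\[ \ell \sum_J \mu_J\,\cU_k + \sum_J \mu_J\,\cB_k \ . \]
Comparing dimensions, we obtain $R\binom{k+2j}{k} \leq \dim \cU_k + 2(R-1)\,b_k + R\,b_k$.
\end{proof}

It remains to choose $x$ so that the numbers $b_a$ are small.

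\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M := M_l(Z)$, and suppose first that $d = 2j+1$ and $k \geq 1$.
Every face of $Z$ has $|L| = d$, so by averaging there is an $x$ for which
\[ b := \sum_{a=l}^{N-l} b_a \leq dM/n \ . \]
We apply Construction~\ref{const} to this $x$.
Note that $l \leq k \leq N - l$.
By Propositions~\ref{prop:exchange} and~\ref{prop:dimension}, for $l - 1 \leq a \leq N-l$ we have
\[ \dim \cU_a \geq \dim \cU_k - b \geq R\binom{k+2j}{k} - 3Rb \ . \]
Summing \eqref{eq:count} over the $w$ central levels, we get
\[ M \geq 2w \Bigl( R\binom{k+2j}{k} - 3R\,dM/n \Bigr) \ , \]
which rearranges to \eqref{eq:explicit}.
Since $k + 1 \geq n/2 - j$, we also have
\[ R\binom{k+2j}{k} = \frac{(k+1)(k+2) \cdots (k+2j)}{j!\,j!} \geq (1 - 2j/n)^{2j}\,\kappa(n,d) \ . \]
This proves the first statement for odd $d$, the case $k = 0$ being trivial once $C_d \geq d+1$.

Now let $d = 2j+2$.
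Slicing preserves levels and the number $N$, and each face of $Z$ contributes to exactly $d$ slices.
Therefore $dM = \sum_{x} M_l(\rho_x Z)$.
By Lemma~\ref{lem:minors}, the odd case applies to every slice.
The result follows, since $\frac{n}{d}\,\kappa(n-1,d-1) = (1-1/n)^{2j}\,\kappa(n,d)$.
\end{proof}

\section{Consequences of the bound}\label{sect:imp}

In this section, we apply Theorem~\ref{thm:main} to the cycles given by Proposition~\ref{prop:odd}.
Linear maps give the results on arrangements, while general odd maps give those on crossing numbers.

\subsection{Levels and halving hyperplanes}

A \defn{simple arrangement} of $n > d$ hemispheres in $S^d$ is given by vectors $u_1, \dots, u_n \in \R^{d+1}$, any $d+1$ of which are linearly independent.
A \defn{vertex} is a point $y \in S^d$ orthogonal to $d$ of the vectors, and its \defn{level} is the number of $e$ with $\langle u_e, y \rangle < 0$.
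The signs of the $\langle u_e, y \rangle$ identify each vertex with a $d$-face of the cube of the same level.
The \defn{cyclic arrangement} is given by $u_e = (1, e, \dots, e^d)$.
Its vertices are the polynomials $\pm\prod_{e \in L}(X - e)$, suitably scaled, and so they form the cycle $Z^{\mathrm{cyc}}$ of Example~\ref{ex:cyclic}.

\begin{theorem}\label{thm:levels}
Fix $d \geq 1$.
Let $0 \leq l \leq (n-d)/2$ and $w = n - d - 2l + 1$.
In every simple arrangement of $n$ hemispheres in $S^d$, the number of vertices with level between $l$ and $n-d-l$ is at least $1 - O(w/n)$ times the corresponding number for the cyclic arrangement.

Consequently, the number of vertices of level less than $l$ exceeds that of the cyclic arrangement by at most $O(w^2 n^{d-2})$.
\end{theorem}
\begin{proof}
Let $F \colon \R^n \to \R^{n-d-1}$ be a linear map whose kernel is $\{ (\langle u_e, y \rangle)_e \mid y \in \R^{d+1} \}$.
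A non-zero element of the kernel has at most $d$ vanishing coordinates.
So if $F$ has a zero on $v^*$ for a $d$-face $v$, then $v$ is a vertex of the arrangement.
By Proposition~\ref{prop:odd}, the set of vertices contains a Steenrod $d$-cycle, and the first statement follows from Theorem~\ref{thm:main} and \eqref{eq:cyclic_window}.
For the second, note that there are $2\binom{n}{d}$ vertices in total, and that the antipodal map exchanges the levels $a$ and $n-d-a$.
\end{proof}

\begin{theorem}\label{thm:halving}
Fix $d \geq 1$.
For $n - d$ even, the least number of halving hyperplanes of $n$ points in general position in $\R^d$ is
\[ \bigl(1 + O(1/n)\bigr)\,\frac{(n/2)^{d-1}}{\floor{d/2}!\,\floor{(d-1)/2}!} \ , \]
and points on the moment curve attain this value asymptotically.
\end{theorem}
\begin{proof}
Points $p_1, \dots, p_n$ give a simple arrangement with $u_e = (1, p_e)$, in which the halving hyperplanes correspond to the antipodal pairs of vertices of level $(n-d)/2$.
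The moment curve gives the cyclic arrangement.
We now apply Theorem~\ref{thm:levels} and \eqref{eq:cyclic_window} with $w = 1$.
\end{proof}

\subsection{Crossing numbers}

We now let $m \geq 1$, and put $k := m+1$ and $d := n - 2k$.

\begin{lemma}\label{lem:drawing}
If $d \geq 1$, then there is a Steenrod $d$-cycle $Z$ on $[n]$ with $|Z_k| \leq 2\crs(n,m)$.
\end{lemma}
\begin{proof}
Take a map $\varphi$ attaining $\crs(n,m)$, and extend it continuously to the whole simplex, which we realise as $\{ y \in \R^n_{\geq 0} \mid \|y\|_1 = 1 \}$.
For $y \in \R^n_{\geq 0}$, put
\[ \hat\varphi(y) := \|y\|_1 \bigl( 1, \varphi(y/\|y\|_1) \bigr) \in \R^{2m+1} \ , \qquad \hat\varphi(0) := 0 \ . \]
Writing $y^+$ and $y^-$ for the positive and negative parts of $y \in \Sigma$, we obtain a continuous odd map $F(y) := \hat\varphi(y^+) - \hat\varphi(y^-)$ to $\R^{2m+1} = \R^{n-d-1}$.
Let $Z$ be the cycle given by Proposition~\ref{prop:odd}.
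If $v = (A,L,B) \in Z_k$, then $|A| = |B| = m+1$, and a zero $y$ of $F$ on $v^*$ satisfies $\|y^+\|_1 = \|y^-\|_1 = 1/2$ and $\varphi(2y^+) = \varphi(2y^-)$.
Hence the images of the disjoint $m$-faces $A$ and $B$ intersect.
Each unordered pair $\{A,B\}$ arises at most twice.
\end{proof}

\begin{theorem}\label{thm:crossing}
Fix $d \geq 1$.
For $n = 2m+2+d$, we have
\[ \crs(n,m) = \bigl(1 - O(1/n)\bigr) \binom{\floor{n/2}}{m+1}\binom{\floor{(n-1)/2}}{m+1} \ . \]
\end{theorem}
\begin{proof}
The upper bound is \eqref{eq:hns}.
By \eqref{eq:cyclic}, we have $|Z^{\mathrm{cyc}}_k| = 2H(n,m)$.
The lower bound therefore follows from Lemma~\ref{lem:drawing}, Theorem~\ref{thm:main}, and \eqref{eq:cyclic_window}, with $w = 1$.
\end{proof}

The upper bound in \eqref{eq:hns} comes from a geodesic drawing on $S^{2m}$ with $H(n,m)$ crossing points \cite{HNS26}.
Hence Theorem~\ref{thm:crossing} also holds for the crossing number which counts all double points of a generic piecewise linear map, and for the geodesic crossing number.

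The explicit bound \eqref{eq:explicit} allows $d$ to grow slowly with $m$.
This has a consequence for all large $n$.

\begin{theorem}\label{thm:dense}
For all sufficiently large $m$ and all $n \geq 3m$, we have
\[ \crs(n,m) \geq \frac{\sqrt{\log_2 m}}{5m} \binom{n}{2m+2} \ . \]
\end{theorem}
\begin{proof}
Restricting a map to the faces of the simplex and averaging shows that $\crs(n,m)/\binom{n}{2k}$ is non-decreasing in $n$.
So it suffices to consider $n = 2k + 2j + 1$ with $j := \floor{\frac{1}{4}\log_2 k}$, which is at most $3m$ for large $m$.
Here $\binom{2j}{j} \leq \sqrt{k}$, so for $w = 1$ the denominator of \eqref{eq:explicit} tends to $1$.
Moreover, $\binom{2j}{j}\binom{k+2j}{k} = \binom{k+j}{j}\binom{k+2j}{j} \geq \binom{k+j}{j}^2$.
By Lemma~\ref{lem:drawing}, the ratio $\crs(n,m)/\binom{n}{2k}$ is thus at least $1 - o(1)$ times
\[ \frac{\binom{k+j}{j}^2}{\binom{n}{2k}} = \frac{2j+1}{n} \cdot \frac{\binom{2j}{j}\binom{2k}{k}}{\binom{2k+2j}{k+j}} \geq \frac{2j+1}{n} \cdot \frac{\binom{2j}{j}}{4^j} \geq \frac{\sqrt{j}}{n} \ . \]
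The last quantity is asymptotic to $\sqrt{\log_2 m}/(4m)$.
\end{proof}

\begin{remark}
As $n \to \infty$, the ratio $H(n,m)/\binom{n}{2m+2}$ tends to a limit of order $1/\sqrt{m}$, so a gap remains in this range.
Closing it would require $d$ to be comparable with $m$, whereas the denominator of \eqref{eq:explicit} stays bounded only while $d$ is at most about $\log_2 m$.
\end{remark}

\appendix

\section{A Vandermonde calculation}\label{sect:appendix}

Here we prove the identity used in Proposition~\ref{prop:quadratic}, keeping the notation of its proof.
Recall that $|E| = 2k+d$ and that $K$ has characteristic $2$, so that signs play no role.

\begin{lemma}\label{lem:vandermonde}
For every $h \in K[X]$ of degree at most $d-1$, we have
\[ \sum_{G \in \binom{E}{2k}} V(E \setminus G)\,h_G = V(E) \sum_{C \in \binom{E}{k}} t_C \bigl( V(C)^2\,\lambda_C\,h_C \bigr)^2 \ . \]
\end{lemma}
\begin{proof}
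Let $\Pi$ be the product of $t_e + t_{e'}$ over $e \in G$ and $e' \in E \setminus G$.
Then $V(E) = V(G)\,V(E \setminus G)\,\Pi$ and $\lambda_G^{-1} = V(G)^2\,\Pi$, so that $V(E \setminus G) = V(E)\,V(G)\,\lambda_G$.
Putting $c_e := \lambda_e h(t_e)$ and $c_G := \prod_{e \in G} c_e$, we therefore have to show that
\begin{equation}\label{eq:reduced}
\sum_{G \in \binom{E}{2k}} V(G)\,c_G = \sum_{C \in \binom{E}{k}} t_C\,V(C)^4\,c_C^2 \ .
\end{equation}
By Lagrange interpolation, $\sum_{e \in E} \lambda_e \phi(t_e) = 0$ whenever $\deg \phi \leq |E| - 2$.
Hence
\begin{equation}\label{eq:moments}
\sum_{e \in E} c_e t_e^i = 0 \qquad \text{for } 0 \leq i \leq 2k-1 \ .
\end{equation}

Let $I := \{0, 1, \dots, 2k-1\}$.
Expanding the Vandermonde determinants, the left-hand side of \eqref{eq:reduced} is the sum of $\prod_{i \in I} c_{\gamma(i)} t_{\gamma(i)}^i$ over all injections $\gamma \colon I \to E$.
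By M\"obius inversion on the lattice of set partitions $\mathcal{P}$ of $I$, this equals
\[ \sum_{\mathcal{P}} \ \prod_{Y \in \mathcal{P}} \Bigl( (|Y|-1)! \sum_{e \in E} c_e^{|Y|}\,t_e^{\,\sum_{i \in Y} i} \Bigr) \ . \]
A block with at least three elements gives a zero factor, because $(|Y|-1)!$ is even.
A singleton gives a zero factor by \eqref{eq:moments}.
A block $\{i, i'\}$ with $i + i'$ even gives $\bigl( \sum_e c_e t_e^{(i+i')/2} \bigr)^2$, which also vanishes by \eqref{eq:moments}.
We are left with the perfect matchings between the even and the odd elements of $I$, whose total contribution is
\[ \det \Bigl( \sum_{e \in E} c_e^2\,t_e \cdot t_e^{2r} \cdot t_e^{2s} \Bigr)_{0 \leq r,s < k} \ . \]
For $C \in \binom{E}{k}$, the determinant of $(t_e^{2r})_{e \in C,\, 0 \leq r < k}$ is $V(C)^2$.
The Cauchy--Binet formula now gives the right-hand side of \eqref{eq:reduced}.
\end{proof}

\end{document}
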